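# Disorder-Free Localization for All Times in Untruncated Non-Abelian Lattice Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that disorder-free localization can survive the infinite-time and thermodynamic limits in the (1+1)D SU(2) Kogut–Susskind theory with dynamical quarks and no cutoff on the gauge field. The initial state is a staggered charge density wave, with the same heavy-tailed superposition of fluxes on every link. At every nonzero gauge coupling and almost every mass, the time-averaged imbalance stays arbitrarily close to its initial value once the flux scale is large enough. The bound is uniform in time and system size, and it extends to SU($N_c$). For SU(2) we further show that (i) the surviving imbalance is not thermal, (ii) baryon tunneling makes the massless point an exception, and (iii) any flux cutoff produces exact Hilbert space fragmentation.

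***Introduction.—*** A Hamiltonian lattice gauge theory (LGT) [1] has a conserved background charge at every site. A state that superposes many values of these charges evolves as an ensemble of inhomogeneous systems, even though the Hamiltonian is clean. The resulting failure to thermalize [2] is called disorder-free localization (DFL). It was found in a $\mathbb Z_2$ model that maps to free fermions [3] and in the Schwinger model [4], and it has been seen on a quantum processor [5].

Cataldi *et al.* [6] brought DFL to the non-Abelian setting. They diagonalized an SU(2) chain of eight sites, with fluxes and background charges restricted to spin $0$ and $1/2$, and reported a persistent imbalance at strong coupling. A follow-up reached twelve sites in the same truncation [7]. Such data cannot separate a phase from a long transient. In the Schwinger model, DFL has indeed been attributed to approximate Hilbert space fragmentation (HSF) that mimics localization in small systems [8].

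Existing analytic results do not settle the question. Exactly frozen regions [9] rely on bounded flux. Without a cutoff, large fluxes freeze in an effective Hamiltonian [10], but their fate at very long times was left open. Strong or heavy-tailed fields slow down propagation [11,12], which does not imply memory at infinite time. The many-body localization theorems of Refs. [13,14] use continuous random fields and a level-spacing hypothesis, whereas background charges are discrete.

In this Letter, we prove DFL at all times and all system sizes in the untruncated theory. We assume neither strong coupling nor any property of the level spacings. To our knowledge, this is the first such result for a non-Abelian Kogut–Susskind Hamiltonian. Complete proofs are in the Supplemental Material (SM).

***Model.—*** We consider an open chain of $N$ sites, where link $n$ joins sites $n$ and $n+1$:

$$
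H=\sum_n V_n+mM+g^2\sum_nE_n^2,\tag{1}
$$

$$
V_n=i\sum_{\alpha,\beta}\psi^\dagger_{n\alpha}U_n^{\alpha\beta}\psi_{n+1,\beta}+\mathrm{H.c.},\qquad M=\sum_n(-1)^n(\rho_n-1).
$$

Here $\rho_n=\sum_\alpha\psi^\dagger_{n\alpha}\psi_{n\alpha}$. This is the Hamiltonian of Ref. [6] in units of the hopping, before truncation. Each link has the basis $|j,m_L,m_R\rangle$, with arbitrary flux $j\in\mathbb N/2$ and $E^2=j(j+1)$. The term $V_n$ has norm $2$ and changes the flux of link $n$ by $\pm1/2$.

The gauge generator $\mathbf G_n$ is the sum of the quark color at site $n$ and the spins of the two adjacent link ends. It commutes with every term of Eq. (1). A *sector* is a joint eigenspace of all $\mathbf G_n^2=b_n(b_n+1)$ and all $G_n^z$.

We start from a pattern $\sigma\in\{0,2\}^N$ of empty and doubly occupied sites, with identical links:

$$
|\Psi\rangle=|\sigma\rangle\otimes|\chi\rangle^{\otimes(N-1)},\qquad|\chi\rangle=\sum_{j\ge\Lambda}\sqrt{p_j}\,|j,j,j\rangle.\tag{2}
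$$

The weights are defined by

$$
\sum_{j\ge J}p_j=\Big(\frac{\ln\Lambda}{\ln J}\Big)^{\eta}\quad\text{for all half-integers }J\ge\Lambda,\tag{3}
$$

where $\Lambda\ge3$ is an integer and $0<\eta<1/3$. An equal-weight superposition of all fluxes cannot be normalized without a cutoff. Equation (3) is a normalizable substitute, with $p_j\sim 1/(j\ln^{1+\eta}j)$.

Each flux configuration in Eq. (2) lies in its own sector, with $b_n=j_{n-1}+j_n$ and $j_0=j_N=0$. The sector weights do not depend on $\sigma$, so they contain no information about the matter pattern.

***Disorder-free localization.—*** Memory of the pattern is measured by the imbalance

$$
\mathcal I(t)=\frac1N\sum_n(\sigma_n-1)\langle\rho_n-1\rangle_t,\qquad\mathcal I(0)=1.\tag{4}
$$

An overline denotes the average of an expectation value over times $[0,T]$, so $T=\infty$ gives the diagonal ensemble. For the two *staggered waves* $(2,0,2,0,\dots)$ and $(0,2,0,2,\dots)$, we have $\mathcal I=\mp\langle M\rangle/N$. Staggered patterns are also used in Refs. [4,7].

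**Theorem 1.** *Fix $g>0$, $m_*>0$ and $0<\eta<1/3$, and let $\gamma=(1-3\eta)/6$. There are constants $C$ and $\Lambda_0$ with the following property. For each $\Lambda\ge\Lambda_0$ there is a set $X_\Lambda$ of Lebesgue measure at most $2\Lambda^{-1/16}$ such that, for $m\in[-m_*,m_*]\setminus X_\Lambda$,*

$$
\frac1N\big|\overline M(T)-\langle M\rangle_0\big|\le\frac{C}{(\ln\Lambda)^{\gamma}}\tag{5}
$$

*for every $N$, every pattern $\sigma$ and every $0<T\le\infty$. In particular, both staggered waves satisfy*

$$
\overline{\mathcal I}(T)\ge1-C(\ln\Lambda)^{-\gamma}.\tag{6}
$$

*The same holds for every gauge group* SU($N_c$), *with the definitions given in the SM.*

The bound is uniform, so the limits $N\to\infty$ and $T\to\infty$ may be taken in either order. By the Borel–Cantelli lemma, for almost every mass it holds for all sufficiently large $\Lambda\in\{2,4,8,\dots\}$. Equation (6) also expresses local memory: $1-\overline{\mathcal I}$ bounds the probability, averaged over sites and times, that a site has changed its occupation.

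The proof compares the averaging times $T$ and $T^2$ in three steps.

1. Until time $T^2$, links with $j\ge T^3$ act as cuts. They divide the chain into clusters that typically have fewer than $(\ln T)^{1/3}$ sites.
2. During that time, a typical cluster explores a space of dimension only $D=T^{o(1)}$.
3. For most masses, a $D$-dimensional system has finished relaxing $M$ by a time of order $D^2$.

Hence $\overline M$ changes between $T$ and $T^2$ only through rare clusters. Their contributions are summable under repeated squaring of $T$.

The third step replaces the usual nonresonance hypothesis. It uses $M=\partial H/\partial m$: two levels with different expectation values of $M$ move apart as $m$ varies. Resonances that persist under this variation need not be excluded, because they do not relax $M$.

***Thermal predictions.—*** Energy conservation does not explain Eq. (6). Take $N$ even and $m\ne0$. In each half-filled sector, form the Gibbs state whose mean energy equals the initial one, allowing either sign of the temperature. Let $\mathcal I_{\rm th}$ be its imbalance, averaged with the sector weights.

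**Proposition 2.** *For the staggered wave with $m\langle M\rangle_0>0$, one has $\limsup_{N\to\infty}\mathcal I_{\rm th}\le0$.*

The true long-time imbalance is instead close to $1$. The superposition of sectors is essential. If all links start with zero flux and $g$ is small, the running average falls to about $|m|/\sqrt{m^2+4}$ (see SM). For light quarks, the same wave therefore melts in the sector without background charges.

***Baryon tunneling.—*** A large flux obstructs single quarks, but a color-neutral baryon can cross it without changing the flux. At $m=0$ this process is resonant and has frequency $\simeq1/(g^2j^2)$. It shows that exceptional masses cannot be removed from Theorem 1.

**Proposition 3.** *At $m=0$ and any $g>0$, both staggered waves satisfy*

$$
\limsup_{\Lambda\to\infty}\,\limsup_{N\to\infty}\ \overline{\mathcal I}(\Lambda^6)\le1-2(1-2^{-\eta})\,144^{-\eta}<1.
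$$

This channel has no counterpart in the one-flavor Schwinger model, where all transported matter is charged.

***Fragmentation.—*** With a cutoff $j\le j_{\max}$, an elementary mechanism gives exact statements. It adapts the frozen regions of Ref. [9] to SU(2), and it covers the hardcore-gluon Hamiltonian of Ref. [6], where $j_{\max}=1/2$.

Call a site a *wall* if $G_n^z$ takes its largest possible value, which is $2j_{\max}+1/2$ in the bulk. A wall holds exactly one quark. An adjacent hop would change this occupation while conserving $G_n^z$, so both adjacent hopping terms vanish in the sector.

Put every link in $|j_{\max},j_{\max},j_{\max}\rangle$, so that a site in the state $|{\uparrow}\rangle$ is a wall. With walls on all even sites, the $2^{\lceil N/2\rceil}$ patterns on the odd sites are eigenstates in a single sector. This is exact HSF at all couplings.

Now put site $n$ in the state $\sqrt{1-p}\,|\sigma_n\rangle+\sqrt p\,|{\uparrow}\rangle$. Different sets of walls lie in different sectors. In Eq. (4), a wall contributes $0$, any other site between two walls contributes $1$, and each remaining site contributes at least $-1$. Since $\mathcal I(0)=1-p$,

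$$
\mathcal I(t)/\mathcal I(0)\ge2p^2-1\tag{7}
$$

for every pattern and all $t$, $N$, $m$ and $g$. This includes the period-four wave of Ref. [6]. The walls carry charge $3/2$ in that model, beyond the charges simulated there, and they disappear when the cutoff is removed.

***Summary and outlook.—*** Theorem 1 establishes non-Abelian DFL without the restrictions of finite size, flux truncation and strong coupling, and for any number of colors.

The result has three limitations. First, the state (2) differs from that of Ref. [6] and has infinite mean electric energy, although each of its sector components has finite energy. We do not decide the fate of their particular state as $N\to\infty$. Second, Eq. (6) concerns staggered waves. For the period-four wave in the untruncated theory, Lemma 1 of the SM gives only $\mathcal I(t)\ge2(2k)^{-2\eta}-1-O(\Lambda^{-k})$ for $t\le\Lambda^k$ and integer $k\ge1$. Third, we construct no complete set of local integrals of motion. Arbitrary patterns, lighter tails and higher dimensions remain open.

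**References**

[1] J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).
[2] M. Rigol, V. Dunjko, and M. Olshanii, Nature **452**, 854 (2008).
[3] A. Smith, J. Knolle, D. L. Kovrizhin, and R. Moessner, Phys. Rev. Lett. **118**, 266601 (2017).
[4] M. Brenes, M. Dalmonte, M. Heyl, and A. Scardicchio, Phys. Rev. Lett. **120**, 030601 (2018).
[5] G. Gyawali *et al.*, arXiv:2410.06557.
[6] G. Cataldi, G. Calajò, P. Silvi, S. Montangero, and J. C. Halimeh, arXiv:2505.04704.
[7] D. S. Bhakuni, G. Cataldi, J. C. Halimeh, and E. Tirrito, arXiv:2607.28730.
[8] J. Jeyaretnam, T. Bhore, J. J. Osborne, J. C. Halimeh, and Z. Papić, Commun. Phys. **8**, 172 (2025).
[9] P. Karpov, R. Verdel, Y.-P. Huang, M. Schmitt, and M. Heyl, Phys. Rev. Lett. **126**, 130401 (2021).
[10] A. N. Ciavarella, C. W. Bauer, and J. C. Halimeh, arXiv:2502.03533.
[11] M. Gebert, A. Moon, and B. Nachtergaele, Rev. Math. Phys. **34**, 2250007 (2022).
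[12] C. L. Baldwin, arXiv:2409.17242.
[13] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
[14] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
[15] A. J. Short and T. C. Farrelly, New J. Phys. **14**, 013063 (2012).
[16] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).
[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
[18] K. R. Parthasarathy, R. Ranga Rao, and V. S. Varadarajan, Ann. Math. **85**, 383 (1967).
[19] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

---

# Supplemental Material

Constants denoted by $C$ depend only on $g$, $m_*$, $\eta$ and the gauge group. We assume $|m|\le m_*$ and take $\Lambda_0$ large enough for all stated inequalities to hold.

## Superselection sectors

Expand Eq. (2) in flux configurations $\mathbf j=(j_1,\dots,j_{N-1})$. Empty and full sites are color singlets, and both ends of each link are in highest-weight states. Each component therefore has $G_n^z=b_n=j_{n-1}+j_n$.

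These charges determine $\mathbf j$, so different components do not interfere in gauge-invariant observables. Every expectation value is an average over independent fluxes with law $p_j$. We write $\mathbb P$ and $\mathbb E$ for this distribution and average.

Within a sector, the triangle inequality gives $j_n\le\sum_{k\le n}(b_k+\frac12)$ for every state. For fixed fluxes, each site has at most four states with given $b_n$ and $G_n^z$. This holds because a product of two SU(2) irreps is multiplicity-free and the matter space consists of two singlets and one doublet. Sectors are thus finite-dimensional, and no questions of operator domains arise.

We need two properties of Eq. (3):

$$
\mathbb P(j\ge J)\ge(\ln 2J)^{-\eta}\quad(J\ge\Lambda),\qquad
\mathbb P(z\le\ln j\le z+h)\le\frac{h+1}{z}\quad(z,h>0).\tag{S1}
$$

The first follows by rounding $J$ up to a half-integer. For the second, obtain $j$ by rounding down a real variable $Y$ with tail $(\ln\Lambda/\ln Y)^\eta$. The density of $\ln Y$ at $z$ is at most $\eta/z$, and $0\le\ln Y-\ln j\le1$.

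## Decoupling at a large flux

The following estimate converts a large field into a weak link, as in Refs. [10–12].

**Lemma 1.** *Let $H_1$ be $H$ with any set of hopping terms other than $V_\ell$ deleted, and let $H_0=H_1-V_\ell$. If a unit vector $\Phi$ has flux $j\ge1$ on link $\ell$, then*

$$
\|(e^{-iH_1t}-e^{-iH_0t})\Phi\|\le C(1+t)/j.
$$

*Proof.* Let $P_j$ project onto flux $j$ on that link. It commutes with $H_0$. Write $V_\ell P_j=V_++V_-$, where $V_\pm=P_{j\pm1/2}V_\ell P_j$. Then

$$
H_1V_\pm-V_\pm H_0=\Delta_\pm V_\pm+Z_\pm,\qquad\Delta_+=g^2(j+\tfrac34),\quad\Delta_-=-g^2(j+\tfrac14).
$$

The remainder $Z_\pm$ consists of $V_\ell V_\pm$ and the commutators of $V_\pm$ with the mass term and the two neighboring hopping terms. Hence $\|Z_\pm\|\le20+8m_*$, whatever the other fluxes are.

By Duhamel's formula, the norm to be bounded is that of $\sum_\pm\int_0^t ie^{iH_1\tau}V_\pm e^{-iH_0\tau}\Phi\,d\tau$. Insert

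$$
ie^{iH_1\tau}V_\pm e^{-iH_0\tau}=\frac1{\Delta_\pm}\Big[\frac{d}{d\tau}\big(e^{iH_1\tau}V_\pm e^{-iH_0\tau}\big)-ie^{iH_1\tau}Z_\pm e^{-iH_0\tau}\Big].
$$

Each integral is then at most $(4+t\|Z_\pm\|)/|\Delta_\pm|$. ∎

## Long-time averages at generic mass

Standard finite-time equilibration bounds involve the spacing of energy gaps [15]. For the operator conjugate to a parameter, integration over that parameter removes this dependence.

**Lemma 2.** *Let $A$ and $M$ be Hermitian $D\times D$ matrices. Evolve a unit vector with $A+mM$. Then*

$$
\int_{\mathbb R}dm\ \sup_{T'\ge T}\big|\overline M(T')-\overline M(\infty)\big|^2\le\frac{2D^2\|M\|}{T}.
$$

*Proof.* Let $e_1\le\dots\le e_D$ be the eigenvalues, and let $M_{ik}$ be the matrix elements of $M$ in an eigenbasis. Set

$$
\kappa(m)=\sum_{e_i<e_k}\frac{|M_{ik}|^2}{e_k-e_i}.
$$

Averaging over $[0,T']$ multiplies an element of frequency $\omega\ne0$ by a factor whose squared modulus is at most $\min\{1,4/(\omega T')^2\}\le2/(|\omega|T)$. Elements of zero frequency are unchanged. Bounding the expectation value by the Hilbert–Schmidt norm shows that the integrand is at most $4\kappa(m)/T$.

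By Ky Fan's principle [16], $S_n(m)=e_1+\dots+e_n$ is the minimum of $\operatorname{Tr}P(A+mM)$ over rank-$n$ projectors $P$. It is therefore concave, with slope at most $n\|M\|$ in absolute value. On the open set $O_n$ where $e_n<e_{n+1}$ it is analytic, and second-order perturbation theory gives

$$
-S_n''=2\sum_{i\le n<k}\frac{|M_{ik}|^2}{e_k-e_i}.
$$

Concavity implies $\int_{O_n}(-S_n'')\,dm\le2n\|M\|$. Every pair with $e_i<e_k$ is separated by some $n$ with $m\in O_n$. Hence $\int\kappa\,dm\le\sum_{n<D}n\|M\|\le D^2\|M\|/2$. ∎

## Flux confinement in regular clusters

Fix $T\ge\Lambda^{1/2}$ and set $u=\ln T$. Define

$$
L=\lceil u^{1/3-\gamma}\rceil,\qquad\Theta=e^{u^{2/3}},\qquad r=\lceil u^2\rceil,\qquad R=u^3,\qquad\Gamma=2L\Theta.
$$

Call a link *large* if its initial flux exceeds $\Theta$, and *small* otherwise. An interval $\mathcal K$ of sites is *regular* if two conditions hold:

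- It has at most $L$ sites.
- When $\Theta$ and the initial fluxes of its large internal links are listed in increasing order, each entry exceeds the previous one by a factor greater than $R$.

Let $M_{\mathcal K}$ and $H_{\mathcal K}$ contain only the sites and internal links of $\mathcal K$. Evolve the corresponding factor of the initial state, at fixed $\mathbf j$, with $H_{\mathcal K}$. Define

$$
d_{\mathcal K}(m)=\sup_{T\le T'\le T^2}\big|\overline M_{\mathcal K}(T')-\overline M_{\mathcal K}(T)\big|.
$$

**Lemma 3.** *For a regular interval and any pattern, $\int_{-m_*}^{m_*}d_{\mathcal K}(m)\,dm\le T^{-1/3}$.*

*Proof.* The initial state lies in one sector of the open chain $\mathcal K$, and we work in that sector. For a flux configuration $\mathbf q$ on the internal links, put

$$
\mathcal E(\mathbf q)=\sum_nq_n(q_n+1),\qquad\varepsilon(\mathbf q)=\sum_{n\ \rm small}q_n(q_n+1).
$$

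Measure its distance from the initial configuration by

$$
s(\mathbf q)=\max\Big\{\max_{n\ \rm large}2|q_n-j_n|,\ \Big\lfloor\frac{|\varepsilon(\mathbf q)-\varepsilon(\mathbf j)|}{\Gamma}\Big\rfloor\Big\}.
$$

Let $\Pi$ project onto the configurations with $s\le r$. This projector does not depend on $m$.

*(i) The range of $\Pi$ is small.* If $s\le r$, then $\varepsilon\le2L\Theta^2+(r+1)\Gamma\le3L\Theta^2$. Small links thus have $q_n\le\sqrt{3L}\,\Theta$, and large links take at most $2r+1$ values. Including the site multiplicities, the dimension satisfies

$$
D\le(20L\Theta)^L=\exp\big[O(u^{1-\gamma})\big]=T^{o(1)}.\tag{S2}
$$

A hop from such a configuration changes $\varepsilon$ by at most $\sqrt{3L}\,\Theta+1\le\Gamma$. It therefore changes $s$ by at most one.

*(ii) Similar energies imply similar $s$.* Let $s(\mathbf q),s(\mathbf q')\le r$ and $|\mathcal E(\mathbf q)-\mathcal E(\mathbf q')|\le\Gamma$. Suppose that $\mathbf q$ and $\mathbf q'$ differ on some large link. Among these links, let $J$ be the greatest initial flux.

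That link contributes at least $J/2$ to the energy difference in absolute value. Each other differing large link has initial flux below $J/R$, and contributes at most $3rJ/R$. The small links together contribute at most $2(r+1)\Gamma\le4(r+1)LJ/R$. Since $rL/R\to0$ as $u\to\infty$,

$$
|\mathcal E(\mathbf q)-\mathcal E(\mathbf q')|\ge J\Big(\frac12-\frac{7(r+1)L}{R}\Big)>\frac{2LJ}{R}\ge\Gamma.
$$

This is a contradiction, so the configurations agree on all large links. It follows that $|\varepsilon(\mathbf q)-\varepsilon(\mathbf q')|\le\Gamma$ and $|s(\mathbf q)-s(\mathbf q')|\le1$.

*(iii) Eigenvectors decay in $s$.* We use an estimate of Combes–Thomas type [17]. On the range of $\Pi$, write

$$
H'=\Pi H_{\mathcal K}\Pi=g^2\mathcal E+W,\qquad\|W\|\le(2+m_*)L.
$$

Let $\phi$ be a normalized eigenvector with eigenvalue $e$. By (ii), all configurations with $|g^2\mathcal E-e|\le g^2\Gamma/2$ have $s\in\{s_*,s_*+1\}$ for some integer $s_*$.

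Let $\Pi_d$ project onto the configurations whose $s$ is at distance at least $d$ from this pair. For $d\ge1$, the eigenvalue equation and (i) give

$$
\|\Pi_d\phi\|=\|(e-g^2\mathcal E)^{-1}\Pi_dW\Pi_{d-1}\phi\|\le\frac{2+m_*}{g^2\Theta}\|\Pi_{d-1}\phi\|\le\frac14\|\Pi_{d-1}\phi\|.
$$

Let $B_0$ and $B_r$ project onto $s=0$ and $s=r$. The distances of $0$ and $r$ from the pair add up to at least $r-1$, so $\|B_0\phi\|\,\|B_r\phi\|\le4^{1-r}$. Summing over an eigenbasis,

$$
\|B_re^{-iH't}B_0\|\le D\,4^{1-r}\quad\text{for all }t.
$$

*(iv) Comparison with the full dynamics.* The initial state has $s=0$, and hopping leaves the range of $\Pi$ only from $s=r$. By Duhamel's formula, its evolutions under $H_{\mathcal K}$ and $H'$ differ in norm by at most $2LD\,4^{1-r}t$. Since $r\ge u^2$, the expectation values of $M_{\mathcal K}$ differ by at most $1/T$ for $t\le T^2$.

The matrix $H'$ has the form required by Lemma 2, with $\|M_{\mathcal K}\|\le L$. That lemma, the Cauchy–Schwarz inequality and Eq. (S2) give

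$$
\int_{-m_*}^{m_*}d_{\mathcal K}\,dm\le4D\sqrt{m_*L/T}+4m_*/T\le T^{-1/3}.\qquad∎
$$

## Proof of Theorem 1

Set $T_k=\Lambda^{2^{k-1}}$ and $u_k=\ln T_k$ for $k\ge0$, so that $T_{k+1}=T_k^2$.

### Short times

Every link has $j\ge\Lambda$. For each site, use Lemma 1 to delete its adjacent hopping terms, after which its occupation is conserved. This gives

$$
|\langle M\rangle_t-\langle M\rangle_0|\le CN\Lambda^{-1/2}\qquad(t\le T_0).\tag{S3}
$$

### One scale

Fix $k$ and use the parameters of the previous section with $T=T_k$. Removing the links with $j_n\ge T^3$ divides the chain into *clusters*.

For each site, apply Lemma 1 only to the at most two links that bound its cluster. For $t\le T^2$, its density then agrees with that of the isolated cluster up to $C/T$. Summing over sites at fixed $\mathbf j$,

$$
\langle M\rangle_t=\sum_{\mathcal K}\langle M_{\mathcal K}\rangle_t+O(N/T),\tag{S4}
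$$

where each cluster evolves with its own $H_{\mathcal K}$.

By Eq. (S1), a link is removed with probability at least $(4u)^{-\eta}$. If the cluster of a given site has more than $L$ sites, it has at least $L/2$ consecutive links on one side of that site. Since $1/3-\gamma-\eta=\gamma$, this has probability at most $2e^{-u^\gamma/4}$.

Otherwise, its internal links are among the $2L$ links nearest the site. Regularity can then fail in two ways: one of them has $\Theta<j\le R\Theta$, or two large ones have a ratio in $[1/R,R]$. Equation (S1) and a union bound limit this probability to

$$
CL^2u^{-2/3}\ln R=O(u^{-2\gamma}\ln u).
$$

The expected number of sites in irregular clusters is thus at most $CNu^{-\gamma}$. Each contributes at most $2$ to a difference of time averages of $M$.

For the regular clusters, define $f_k(m)$ as the sum of $\mathbb E[d_{\mathcal K}(m)\mathbf 1_{\rm regular}]$ over all lengths up to $L$, both parities of the first site, and all matter patterns. The expectation is over the internal fluxes. This function is independent of $N$ and $\sigma$, and Lemma 3 gives

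$$
\int_{-m_*}^{m_*}f_k\,dm\le2L\,2^L\,T_k^{-1/3}\le T_k^{-1/4}.\tag{S5}
$$

A cluster is specified by its first site and its length, so regular clusters contribute at most $Nf_k(m)$ on average. Together with Eq. (S4), this yields

$$
\frac1N\big|\overline M(T')-\overline M(T_k)\big|\le Cu_k^{-\gamma}+f_k(m)\qquad(T_k\le T'\le T_{k+1}).\tag{S6}
$$

### Sum over scales

Define

$$
X_\Lambda=\Big\{m\in[-m_*,m_*]:\ \sum_kf_k(m)>\Lambda^{-1/16}\Big\}.
$$

By Eq. (S5), $\sum_k\int f_k\,dm\le2\Lambda^{-1/8}$. Markov's inequality gives $|X_\Lambda|\le2\Lambda^{-1/16}$.

Since $u_k=2^{k-1}\ln\Lambda$, we have $\sum_ku_k^{-\gamma}\le C(\ln\Lambda)^{-\gamma}$. Adding Eq. (S3) and the bounds (S6) proves Eq. (5) for every finite $T$ and $m\notin X_\Lambda$. The limit $T\to\infty$ exists in each sector, and $M$ is bounded, so the inequality also holds at $T=\infty$. ∎

## Extension to SU($N_c$)

Write $\nu=N_c$. Replace $\rho_n-1$ by $2\rho_n/\nu-1$, and doubly occupied sites by full ones. In Eq. (4), replace $\sigma_n-1$ by $+1$ on full sites and $-1$ on empty sites.

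Replace $|j,j,j\rangle$ by the link state in the symmetric irrep with $2j$ boxes that has highest weight at both ends. Different initial flux configurations again lie in different sectors. Lemma 2 and the probability estimates are unchanged, so we need only check Lemmas 1 and 3.

For a Young diagram $\lambda$ with rows $\lambda_1\ge\dots\ge\lambda_\nu$, set

$$
y=(\nu-1)\lambda_1-\sum_{a\ge2}\lambda_a,\qquad\mu=(\lambda_2,\dots,\lambda_\nu).
$$

The quadratic Casimir splits as

$$
C_\nu(\lambda)=\frac{y^2}{2\nu(\nu-1)}+\frac y2+C_{\nu-1}(\mu),\qquad C_1=0.\tag{S7}
$$

This follows from $2C_\nu=\sum_a(\lambda_a-\bar\lambda)^2+\sum_a(\nu+1-2a)\lambda_a$, where $\bar\lambda$ is the mean row length.

A hop adds or removes one box, so it changes $y$ by $\pm(\nu-1)$ or $\pm1$, and never by zero. Initially $y=2j(\nu-1)$ and $\mu$ is trivial. For large $j$, each of the at most $2\nu$ hopping channels therefore has an energy gap of order $g^2j$. The proof of Lemma 1 applies.

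In Lemma 3, make three replacements:

- Add $C_{\nu-1}(\mu_n)$ of every large link to $\varepsilon$.
- Replace $2|q_n-j_n|$ by $\lceil|y_n-y_n^{\rm initial}|/\nu\rceil$.
- Take $\Gamma$ to be a sufficiently large constant times $L\Theta$.

For $s\le r$ we still have $\varepsilon=O(L\Theta^2)$. All row differences of the small diagrams and of the $\mu_n$ are then $O(\sqrt L\,\Theta)$, and a hop changes $s$ by at most one.

Consider a large link with initial label $J$. Two distinct allowed values of $y$ give values of the first two terms in Eq. (S7) that differ by at least $J/C$ and at most $CrJ$. Step (ii) thus holds with different constants, and steps (iii) and (iv) follow.

It remains to bound $D$. There are at most $(CL\Theta)^{\nu L}$ flux configurations. Let $\mathcal V_\lambda$ denote the irrep with diagram $\lambda$. Any multiplicity in a product of irreps $\mathcal V_{\lambda'}\otimes\mathcal V_\lambda$ is at most the largest weight multiplicity of $\mathcal V_\lambda$ [18]. Including the matter space increases this bound by a factor of at most $2^\nu$. Moreover,

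$$
\mathcal V_\lambda\subset\mathrm{Sym}^{\lambda_1-\lambda_2}(\mathbb C^\nu)\otimes\mathcal V_{(\lambda_2,\lambda_2,\lambda_3,\dots,\lambda_\nu)}.
$$

The first factor has only simple weights. By Weyl's dimension formula, the second has dimension at most $(CL\Theta)^{\nu^2}$. Hence $D\le(CL\Theta)^{CL}=T^{o(1)}$, as required. ∎

## Thermal and weak-coupling predictions

We return to SU(2). Let $\mathcal P$ be the particle–hole unitary $\psi_{n\alpha}\mapsto\sum_\beta\epsilon_{\alpha\beta}\psi_{n\beta}^\dagger$, with $\epsilon$ the antisymmetric symbol. Since $\epsilon^{T}U\epsilon$ is the complex conjugate of $U$, this map preserves every $V_n$. It also preserves every $\mathbf G_n$ and half filling, and it sends $M$ to $-M$.

*Proof of Proposition 2.* In a half-filled sector, $\varphi(m)=\ln\operatorname{Tr}e^{-\beta H}$ is therefore even in $m$. It satisfies $\varphi'=-\beta\langle M\rangle_\beta$ and $0\le\varphi''\le\beta^2N^2$. Consequently,

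$$
\beta m\langle M\rangle_\beta\le0,\qquad|\langle M\rangle_\beta|\le|\beta m|N^2.\tag{S8}
$$

The initial state is not an eigenstate, so a finite $\beta$ matches its energy $e_{\rm in}$. If $\beta\ge0$, Eq. (S8) shows that the thermal imbalance is nonpositive.

Suppose $\beta<0$, and let $J=\max_nj_n$. A hop that raises this flux gives a state of mean energy at least $e_{\rm in}+g^2J-2|m|$. This is a lower bound on the top eigenvalue $e_{\max}$.

The Gibbs entropy is at least $|\beta|(e_{\max}-e_{\rm in})$, while the sector has dimension at most $(CNJ)^N$. By Eq. (S8), when $g^2J>2|m|$ the thermal imbalance is at most

$$
|\beta m|N\le\frac{|m|N^2\ln(CNJ)}{g^2J-2|m|}.
$$

This tends to zero uniformly for $J\ge N^3$. By Eq. (S1), that event has probability tending to one. ∎

For the zero-flux comparison, first set $g=0$. The link matrices can then be gauged away, leaving free fermions with $\omega_k^2=m^2+4\sin^2k$. As $N\to\infty$, a staggered wave has

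$$
\mathcal I(t)=\int_0^{2\pi}\frac{dk}{2\pi}\,\frac{m^2+4\sin^2k\,\cos(2\omega_kt)}{\omega_k^2},\qquad\lim_{T\to\infty}\overline{\mathcal I}(T)=\frac{|m|}{\sqrt{m^2+4}}.
$$

Lieb–Robinson bounds for bounded interactions do not depend on on-site terms, even unbounded ones [19]. At fixed $T$, each density is therefore approximated by a finite interval, uniformly in $g$ and $N$. On that interval the evolution is continuous at $g=0$.

It follows that for every $\delta>0$ there is a $T$ with $\overline{\mathcal I}(T)\le|m|/\sqrt{m^2+4}+\delta$ for all sufficiently small $g$ and large $N$.

## Massless quarks

*Proof of Proposition 3.* Consider an isolated pair of sites with initial flux $j$ and $m=0$. Its half-filled sector has four states. Two are $|2,0\rangle$ and $|0,2\rangle$, with flux $j$. The other two have one quark on each site and flux $j\pm\frac12$.

Measured from $g^2j(j+1)$, the latter have energies $\Delta_\pm$. Clebsch–Gordan completeness gives their squared couplings to $|2,0\rangle$:

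$$
w_+=\frac{2j+2}{2j+1},\qquad w_-=\frac{2j}{2j+1}.
$$

The unitary $\mathcal P$ commutes with the hopping and exchanges $|2,0\rangle$ and $|0,2\rangle$ up to phases. By Schur's lemma, it is a scalar on the states with one quark per site. One equal-weight combination of $|2,0\rangle$ and $|0,2\rangle$ therefore decouples and has energy zero.

The orthogonal combination $|a\rangle$ has squared couplings $2w_\pm$, and the imbalance of the pair is $\operatorname{Re}\langle a|e^{-iHt}|a\rangle$. Its three frequencies solve

$$
e=\sum_\pm\frac{2w_\pm}{e-\Delta_\pm}.
$$

For large $j$, two roots lie near $\Delta_\pm$. At $e=0$, the right side equals $-1/[g^2(j+\frac14)(j+\frac34)]$ and has derivative $O(j^{-2})$. The third root is thus $-(1+o(1))/(g^2j^2)$. The running average of the pair's imbalance is consequently $O(j^2/T)$.

Now take $T=\Lambda^6$. Select the links with $j<\Lambda^2$ whose two neighboring links have $j\ge\Lambda^{12}$. By Lemma 1, the corresponding pairs evolve as if isolated, up to errors $O(\Lambda^{-6})$. Their averaged imbalance is $O(\Lambda^{-2})$.

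These pairs are disjoint. By Eq. (3), they cover an expected fraction $2(1-2^{-\eta})144^{-\eta}$ of the sites as $N\to\infty$. Every other site contributes at most $1$, which proves the proposition. ∎
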